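\documentclass[12pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Query Lower Bound for Correlated Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Babichenko and Barman: a deterministic algorithm needs at least $2^n/(n^2+1)$ pure-action queries to find a correlated equilibrium of an $n$-player binary-action game. The proof keeps a single profile out of the algorithm's reach, and its only combinatorial ingredient is a union bound. It gives the stronger bound $2^n/(2n+2)$, even when all players have the same utility function.
\end{abstract}

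\section{Introduction}

A correlated equilibrium~\cite{aumann} is a distribution over action profiles under which no player gains by disobeying the action drawn for her. These distributions are the solutions of a linear program, so they are easy to compute from a full table of utilities. With $n$ players, however, the table has exponential size, and one would like to find an equilibrium after reading only a small part of it.

Whether this is possible depends on how the game is accessed. If a black box supplies expected utilities at mixed profiles, then polynomially many queries suffice for an exact equilibrium~\cite{PR,JL}. If it supplies utilities only at pure profiles, then randomized regret-based procedures, such as that of~\cite{HM}, still reach an approximate equilibrium quickly. Answering a question of Hart, Babichenko and Barman~\cite{BB} proved that a deterministic algorithm needs $2^n/(n^2+1)$ pure-action queries to find an exact equilibrium, even with two actions per player.

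Their adversary builds the game piece by piece. It tracks the giant component of the unqueried part of the hypercube, whose existence is derived from Cheeger's inequality. Whenever a region is cut off from this component, the adversary fills in utility differences along a spanning tree of the region, subject to three invariants. At the end it sorts the profiles into three classes and completes the game in one of two ways, depending on the algorithm's output.

In this paper the adversary holds a complete game at all times. The game has a \emph{peak}, a profile that every correlated equilibrium must use. Increasing one utility moves the peak to a neighboring profile, so the adversary can keep it inside the giant component. When the algorithm stops, the peak is unqueried, and decreasing its utility refutes the output. Regions that are cut off need no attention, and there is no case analysis.

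Several ingredients come from earlier work. The sum of utility differences, the giant component, and the use of unqueried utilities to refute the output are all in~\cite{BB}. Retreating into the largest unqueried component goes back to the lower bound for local search of Llewellyn, Tovey, and Trick~\cite{LTT}. Hart and Nisan~\cite{HN} place the only profile with a nonnegative sum of differences at the end of a path with growing weights. Our count of paths is the standard bit-fixing, or canonical-path, argument~\cite{Val,JS}. What we add is the observation that such a path can be extended adaptively through unqueried profiles, and that this replaces the whole construction of~\cite{BB}. Other known lower bounds are discussed in Section~\ref{sec:other}.

\section{Notation and Preliminaries}

Each of $n\geq 1$ players chooses an action in $\{0,1\}$. We view the set of profiles $V:=\{0,1\}^n$ as the hypercube graph, in which the neighbors of $s$ are the profiles $s\lnot i$ obtained by flipping one coordinate $i$. Player $i$ has a utility function $u_i:V\to\mathbb{R}$. A \emph{pure-action query} names a profile $s$ and is answered by $(u_1(s),\ldots,u_n(s))$. An algorithm asks queries adaptively and then outputs a distribution over $V$, which may have any support. Only queries are counted.

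\begin{definition}
A distribution $\sigma$ over $V$ is a \emph{correlated equilibrium} if, for each player $i$ and each action $j\in\{0,1\}$,
\begin{equation}\label{eq:ce}
\sum_{s:\,s_i=j}\sigma(s)\,\bigl[u_i(s)-u_i(s\lnot i)\bigr]\geq 0 .
\end{equation}
\end{definition}

A \emph{common-payoff} game is one in which all the $u_i$ equal a single function $u$. For such a game, put
\[
D(s):=\sum_{i=1}^n\bigl[u(s)-u(s\lnot i)\bigr].
\]
We call a profile $h$ a \emph{peak} of $u$ if $D(s)<0$ for all $s\neq h$.

\begin{remark}\label{rem:peak}
If $h$ is a peak and $\sigma$ is a correlated equilibrium, then $\sigma(h)>0$. Indeed, adding up (\ref{eq:ce}) over all $i$ and $j$ gives $\sum_s\sigma(s)D(s)\geq 0$, which is impossible if $\sigma(h)=0$.
\end{remark}

We need one fact about the hypercube.

\begin{lemma}\label{lem:giant}
If $Q\subset V$ and $|Q|<\frac{2^n}{2n+2}$, then $V\setminus Q$ has a connected component with more than $2^{n-1}$ vertices.
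\end{lemma}

\begin{proof}
Choose $a,b\in V$ independently and uniformly, and walk from $a$ to $b$ through the profiles
\[
(b_1,\ldots,b_k,a_{k+1},\ldots,a_n),\qquad k=0,1,\ldots,n.
\]
Consecutive profiles are equal or adjacent, and each is uniformly distributed. The walk therefore meets $Q$ with probability at most $(n+1)|Q|/2^n<1/2$. So for some $a$, the walk avoids $Q$ for more than half of all $b$. All these $b$ lie in the component of $a$.
\end{proof}

\section{Lower Bound}

We prove the following.

\begin{theorem}\label{thm:main}
Suppose that a deterministic algorithm $A$ finds a correlated equilibrium of every $n$-player binary-action common-payoff game with at most $q$ pure-action queries. Then $q\geq\frac{2^n}{2n+2}$.
\end{theorem}

This contains the theorem of~\cite{BB} for every $n$.

\begin{corollary}[Babichenko and Barman]\label{cor:BB}
If a deterministic algorithm finds a correlated equilibrium of every $n$-player binary-action game with at most $q$ pure-action queries, then $q\geq\frac{2^n}{n^2+1}$.
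\end{corollary}

Indeed, for $n\geq 3$ we have $2n+2\leq n^2+1$. For $n\leq 2$ the corollary asks only for $q\geq 1$, and Theorem~\ref{thm:main} makes the integer $q$ positive. Both bounds also hold for coarse correlated equilibria, since with two actions (\ref{eq:ce}) says exactly that player $i$ does not gain by committing in advance to $1-j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The idea is to move a peak away from the queries by changing only utilities that $A$ has not seen. A single step works as follows.

\begin{quote}
$(*)$ If $h$ is a peak and $g$ is a neighbor of $h$, then increasing $u(g)$ by a large enough amount makes $g$ a peak.
\end{quote}
This holds because adding $M>0$ to $u(g)$ decreases $D(h)$ by $M$ and does not increase $D(s)$ for any $s\neq g$.

Assume that $q<\frac{2^n}{2n+2}$ and, by padding, that $A$ always asks exactly $q$ queries. Let $Q_t$ be the set of profiles named in the first $t$ queries, and let $W_t$ be the component of $V\setminus Q_t$ given by Lemma~\ref{lem:giant}. We play an adversary that, after each round $t=0,1,\ldots,q$, holds a function $u:V\to\mathbb{R}$ with this property:
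\begin{center}
\emph{$u$ agrees with all answers given so far and has a peak in $W_t$.}
\end{center}

For $t=0$ we have $W_0=V$, and we take $u(s)=(n+1)^{s_1+\cdots+s_n}$. All utilities are positive, and every $s\neq(1,\ldots,1)$ has a neighbor with utility $(n+1)u(s)$, so $D(s)\leq nu(s)-(n+1)u(s)<0$. Hence $(1,\ldots,1)$ is a peak.

In round $t\geq 1$, the algorithm names a profile, which determines $W_t$. The sets $W_{t-1}$ and $W_t$ intersect, since each contains more than half of $V$. So some path inside $W_{t-1}$ leads from the current peak to a vertex of $W_t$. Move the peak along this path using $(*)$, and only then answer the query according to $u$. The path avoids $Q_{t-1}$, so the earlier answers remain correct and the property is preserved.

After round $q$, the algorithm outputs a distribution $\sigma$. Being deterministic, it outputs $\sigma$ on every game that agrees with the answers. In particular $\sigma$ is a correlated equilibrium of the final $u$, so by Remark~\ref{rem:peak} the peak $h\in W_q$ has $\sigma(h)>0$. Now subtract $M$ from $u(h)$. Since $h$ was never queried, $A$ outputs $\sigma$ on this game too. But the left side of (\ref{eq:ce}) for $i=1$ and $j=h_1$ has dropped by exactly $M\sigma(h)$, so it is negative for large $M$. This contradicts the correctness of $A$.
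\end{proof}

\section{Discussion}

\subsection{Queries That Reveal Utility Differences}

The adversary of~\cite{BB} reveals the differences $d_i(s):=u_i(s)-u_i(s\lnot i)$ at each queried profile. For general games, our proof gives $q\geq 2^n/(2n+2)$ even if a query returns both the utilities and these differences. Set $D(s):=\sum_i d_i(s)$ and start from the same game. To move the peak from $h$ to $g=h\lnot i$, increase only $u_i(g)$. This decreases $D(h)$, increases $D(g)$, and affects no answer at any other profile. At the end, $W_q$ is connected and has at least two vertices, so the peak $h$ has a neighbor $h\lnot i$ in $W_q$. Decreasing $u_i(h)$ then affects no answer already given and violates (\ref{eq:ce}) for player $i$ and action $h_i$.

\subsection{A Sharper Bound}

The bound on $q$ was used only to invoke Lemma~\ref{lem:giant}, so a better lemma gives a better theorem. Harper's vertex-isoperimetric inequality~\cite{Harper} has the following standard consequence. There is an absolute constant $c\in(0,1/2]$ such that, whenever $S\subset V$ and $2^{n-2}\leq|S|\leq 2^{n-1}$, at least $c\,2^n/\sqrt n$ vertices outside $S$ have a neighbor in $S$.

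Suppose that $|Q|<c\,2^n/\sqrt n$ and that no component of $V\setminus Q$ has more than $2^{n-1}$ vertices. Add up components in decreasing order of size until their union $S$ first has at least $2^{n-2}$ vertices. Then $|S|\leq 2^{n-1}$, and all outside neighbors of $S$ lie in $Q$, a contradiction. Thus Theorem~\ref{thm:main} holds with $q\geq c\,2^n/\sqrt n$. This is the order of the lower bound for local search in~\cite{LTT}.

\subsection{The Results of Hart and Nisan and of Goldberg and Katzman}\label{sec:other}

Hart and Nisan~\cite{HN} prove a $2^{\Omega(n)}$ bound for deterministic algorithms that find an approximate equilibrium of a game with utilities in $\{0,1\}$. Their proof reduces from a sink-finding problem, and then uses a closure operation and edge isoperimetry to simulate any algorithm by one that queries in a restricted order. The simulation applies up to $2^{n/8-1}$ queries. They also prove a $2^{\Omega(n)}$ bound on the cost of randomized algorithms that find an exact equilibrium. Goldberg and Katzman~\cite{GK} present a more direct argument for the deterministic $2^{\Omega(n)}$ bound, based on copies of Matching Pennies.

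These statements cover broader kinds of algorithms, but they do not give the bound of Corollary~\ref{cor:BB}. Our proof does not replace them: like that of~\cite{BB}, it concerns deterministic algorithms and exact equilibria, and it places no bound on the utilities.

\end{document}
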